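\documentclass[10pt,twoside,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\Pol}{\mathcal P}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Lam\'e spectral polynomials in the Chebyshev basis]
{Root asymptotics of Lam\'e spectral polynomials\\ via the Chebyshev basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcea and Shapiro showed that the roots of the spectral polynomials of the
generalized Lam\'e equation with three real singular points have a limiting
distribution whose density is a complete elliptic integral. We give a short
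elementary proof of their theorem. In a basis of Chebyshev polynomials the
relevant operator multiplies each basis element by a linear function, up to a
small error. Taking traces yields the limiting measure in a form from which the
elliptic integral can be read off directly.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Fix real numbers $e_1>e_2>e_3$ and positive numbers $\al_1,\al_2,\al_3$. The
{\em generalized Lam\'e equation} with these data is
\begin{equation}\label{eq:Lame}
\left\{Q(z)\frac{d^2}{dz^2}+P(z)\frac{d}{dz}+V(z)\right\}S(z)=0,
\end{equation}
where $V$ is a linear polynomial and
$$Q(z)=\prod_{i=1}^3(z-e_i),\qquad P(z)=Q(z)\sum_{i=1}^3\frac{\al_i}{z-e_i}.$$
Lam\'e's own equation is the case $\al_1=\al_2=\al_3=\frac12$. By classical
results of Stieltjes \cite{St} and Van Vleck \cite{VV} (see also
\cite[\S 6.8]{Sz}), for each $n\ge1$ exactly $n+1$ choices of $V$ allow a
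polynomial solution $S$ of degree $n$, and their roots
$t_{n,1},\dots,t_{n,n+1}$ are distinct points of $(e_3,e_1)$. One calls
$\prod_j(t-t_{n,j})$ the $n$-th {\em spectral polynomial}. Its root-counting
measure is
$$\mu_n=\frac1{n+1}\sum_{j=1}^{n+1}\delta_{t_{n,j}}.$$
These facts, which serve to define $\mu_n$, are all that we shall quote about
\eqref{eq:Lame}.

The limit of $\mu_n$ was found by Borcea and Shapiro \cite{BS}. Their proof has
two halves. In the first they take $e_2=0$, write \eqref{eq:Lame} as a
tridiagonal system in the monomial basis, and apply a theorem of Kuijlaars and
Van Assche \cite{KvA}. In effect this presents the limit as the distribution of
\begin{equation}\label{eq:old}
(e_1+e_3)u^2+2u\sqrt{-e_1e_3(1-u^2)}\,\cos\ph
\end{equation}
for $(u,\ph)$ uniform on $[0,1]\times[0,\pi]$. In the second half they compute
the density of this distribution. Later work
\cite{AB}, \cite[Theorems 2 and 5]{Sh} shows that \cite{KvA} can be replaced
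by an elementary calculation of traces. That calculation is again done in the
monomial basis and gives the moments of \eqref{eq:old}, so the second half is
still needed to reach the density. Takemura \cite{Ta} recovered the density for
Lam\'e's equation by WKB analysis. The case of complex $e_i$ was settled in
\cite{MFR,STT} by means of quadratic differentials.

To state the theorem we need the hypergeometric function and the complete
elliptic integral of the first kind, in the form
\begin{equation}\label{eq:F}
F(y):={}_2F_1\!\left(\tfrac12,\tfrac12;1;y\right)
=\frac2\pi\,\mathbb K(\sqrt y)
=\frac2\pi\int_0^{\pi/2}\frac{d\psi}{\sqrt{1-y\sin^2\psi}},\qquad y<1.
\end{equation}
For $s\in(e_3,e_1)$, $s\ne e_2$, put
\begin{align*}
\sigma&=(e_1-e_2)(s-e_3)+(e_2-e_3)(e_1-s)\\
&=(e_1+e_3-2e_2)(s-e_2)+2(e_1-e_2)(e_2-e_3),\\
\Delta&=(e_1-e_3)|s-e_2|,\qquad \om=\Delta/\sigma,\qquad \eta=\sqrt{1-\om^2}.
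\end{align*}
The two summands in the first line are positive and differ by $\Delta$, so
$0<\om<1$. In the notation of \cite{BS}, $\om$ is
$\om(e_1-e_2,e_3-e_2,s-e_2)$.

\begin{theorem}[{\cite[Theorem 1]{BS}}]\label{th:main}
For all $e_1>e_2>e_3$ and $\al_1,\al_2,\al_3>0$ the measures $\mu_n$ converge
weakly to a probability measure $\mu_Q$ with support $[e_3,e_1]$, and
$\mu_n(E)\to\mu_Q(E)$ uniformly over all intervals $E$. The measure $\mu_Q$ has
the density
\begin{equation}\label{eq:rho}
\rho_Q(s)=
\begin{cases}
\displaystyle\frac1{2\pi}\int_{e_2}^{e_1}\frac{dx}{\sqrt{Q(x)(s-x)}}
&\text{if } e_3<s<e_2,\\[4mm]
\displaystyle\frac1{2\pi}\int_{e_3}^{e_2}\frac{dx}{\sqrt{Q(x)(s-x)}}
&\text{if } e_2<s<e_1.
\end{cases}
\end{equation}
Equivalently, $\rho_Q(s)$ is equal to each of the following:
\begin{itemize}
\item[(i)] $\displaystyle\frac1\pi\sqrt{\frac{1+\eta}{\Delta\om}}\;
\mathbb K\!\left(i\sqrt{\frac{2\eta}{1-\eta}}\right)$;
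\item[(ii)] $\displaystyle\frac12\sqrt{\frac{1+\eta}{\Delta\om}}\;
F\!\left(-\frac{2\eta}{1-\eta}\right)$;
\item[(iii)] $\displaystyle\sqrt{\frac{\om}{2\Delta(1+\om)}}\;
F\!\left(\frac{1-\om}{1+\om}\right)$;
\item[(iv)] $\displaystyle\frac1{\sqrt{2(\sigma+\Delta)}}\;
F\!\left(\frac{\sigma-\Delta}{\sigma+\Delta}\right)$.
\end{itemize}
\end{theorem}

The proof also gives a description of the limit that is symmetric in the $e_i$.

\begin{corollary}\label{cor:sphere}
The measure $\mu_Q$ is the distribution of $e_1y_1^2+e_2y_2^2+e_3y_3^2$ for $y$
uniform on the unit sphere of $\mathbb R^3$.
\end{corollary}

\begin{remark}
In \cite{BS} the convergence is called strong. The word is not defined there,
and the argument given proves weak convergence. Convergence on every Borel set,
and hence in total variation, is impossible: the countable set of all $t_{n,j}$
has mass $1$ for each $\mu_n$ and mass $0$ for $\mu_Q$. This is why
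Theorem~\ref{th:main} is stated with uniformity over intervals.
\end{remark}

Our proof removes the second half of the earlier argument. We compute traces in
the Chebyshev basis of the interval $J$ between two adjacent roots of $Q$. If
$c$ is the third root, then \eqref{eq:old} is replaced by
$$s=x+(c-x)u^2,$$
where $x$ has the arcsine distribution on $J$. Solving for $u$ gives
\eqref{eq:rho} at once, and the two choices of $J$ give its two lines. By
comparison, \eqref{eq:old} leads in \cite{BS} to an integral whose limits are
irrational functions of $s$. These have to be found and located, and
\eqref{eq:rho} is reached only after (i)--(iv), a quadratic hypergeometric
transformation and two further substitutions. Below, convergence and
\eqref{eq:rho} require only trigonometric identities, Riemann sums and the
Weierstrass approximation theorem. The expressions (i)--(iv) are then checked
in a separate lemma.

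Several ingredients are borrowed. The method of traces for matrices with slowly
varying diagonals is due to Kac, Murdock and Szeg\H o \cite{KMS}. Expansions of
Lam\'e functions of Chebyshev type go back to Ince \cite{In}; see also
\cite{IK}, and see \cite{GVZ} for the Heun operator in a Jacobi basis. The
closest precedent is due to Grosset and Veselov \cite[Theorem 4]{GV}. For the
classical Lam\'e equation, with all types of Lam\'e functions taken together,
they obtained the equivalent of our moment formula \eqref{eq:moments} from the
quantum Euler top. They also noted its quasi-classical expression as an
integral over the sphere. What we add is a direct derivation of
\eqref{eq:moments} for arbitrary $\al_i$, and the observation that
\eqref{eq:rho} is an immediate consequence.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Pol_n$ be the space of polynomials of degree at most $n$. Put
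$\theta_n=n(n-1+\al_1+\al_2+\al_3)$ and
$$A_nf=zf-\theta_n^{-1}(Qf''+Pf').$$
The coefficient of $z^{n+1}$ in $A_nz^n$ vanishes, so $A_n$ is an operator on
$\Pol_n$. If $S$ has degree $n$ and solves \eqref{eq:Lame}, then comparing
leading terms gives $V=-\theta_n(z-t)$ for some $t$, and \eqref{eq:Lame} becomes
$A_nS=tS$. Thus the $n+1$ distinct numbers $t_{n,j}$ make up the spectrum of
$A_n$, and
\begin{equation}\label{eq:trace}
\int s^r\,d\mu_n(s)=\frac{\tr A_n^r}{n+1},\qquad r=0,1,2,\dots
\end{equation}

\smallskip
\noindent{\em The basis.}
Choose $c\in\{e_1,e_3\}$ and let $J=[a,b]=[m-h,m+h]$ be the interval between
the other two roots of $Q$. Put $x(\ph)=m+h\cos\ph$, and let $T_k$ be the
polynomial of degree $k$ with $T_k(x(\ph))=\cos k\ph$. The usual identities for
Chebyshev polynomials read
\begin{gather}
(z-a)(z-b)T_k''+(z-m)T_k'=k^2T_k,\label{eq:cheb1}\\
zT_k=mT_k+\frac h2\left(T_{k+1}+T_{|k-1|}\right),\qquad
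T_k'=\frac kh\sum_{j=0}^{k-1}T_{|k-1-2j|}.\label{eq:cheb2}
\end{gather}
Let $\|f\|$ be the largest absolute value of a coefficient of the polynomial
$f$ in the basis $T_0,T_1,\dots$. By \eqref{eq:cheb2}, multiplication by $z$ is
bounded in this norm and $\|T_k'\|\le 2k/h$. All $O$-estimates below are
uniform in $k$.

Set
$$g(u,z)=z+(c-z)u^2,\qquad g_k(z)=g(k/n,z).$$
Multiplying \eqref{eq:cheb1} by $z-c$ we get $QT_k''+PT_k'=k^2(z-c)T_k+RT_k'$,
where $R=P-(z-c)(z-m)$ is a fixed polynomial. Hence
$$A_nT_k-g_kT_k=\left(\frac{k^2}{n^2}-\frac{k^2}{\theta_n}\right)(z-c)T_k
-\frac{RT_k'}{\theta_n}.$$
Since $\theta_n=n^2+O(n)$, this gives the key estimate
\begin{equation}\label{eq:key}
\|A_nT_k-g_kT_k\|=O(1/n),\qquad 0\le k\le n.
\end{equation}
In particular, the entries of the matrix of $A_n$ in the basis $T_0,\dots,T_n$
are $O(1)$ on the three central diagonals and $O(1/n)$ elsewhere. Its absolute
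row sums are therefore bounded, so $\|A_nf\|\le C\|f\|$ on $\Pol_n$ with $C$
independent of $n$.

\smallskip
\noindent{\em The moments.}
We claim that for each fixed $r\ge0$
\begin{equation}\label{eq:power}
\|A_n^rT_k-g_k^rT_k\|=O(1/n),\qquad 0\le k\le n-r.
\end{equation}
This is trivial for $r=0$. To pass from $r$ to $r+1$ write
$$A_n^{r+1}T_k-g_k^{r+1}T_k
=A_n\left(A_n^rT_k-g_k^rT_k\right)+(A_n-g_k)\left(g_k^rT_k\right).$$
The first term has norm $O(1/n)$ by induction. By \eqref{eq:cheb2}, $g_k^rT_k$
is a combination, with bounded coefficients, of those $T_l$ with $|l-k|\le r$.
For such $l$ we have $l\le n$, and
$(A_n-g_k)T_l=(A_n-g_l)T_l+(g_l-g_k)T_l$ has norm $O(1/n)$ by \eqref{eq:key}
and the definition of $g_k$. This proves \eqref{eq:power}.

Now let $r<k\le n-r$. By \eqref{eq:power}, the $k$-th diagonal entry of $A_n^r$
is within $O(1/n)$ of the coefficient of $T_k$ in $g_k^rT_k$, which is
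$$\frac2\pi\int_0^\pi g_k(x(\ph))^r\cos^2k\ph\,d\ph
=\frac1\pi\int_0^\pi g(k/n,x(\ph))^r\,d\ph.$$
Here we used $2\cos^2k\ph=1+\cos2k\ph$ and the fact that $g_k(x(\ph))^r$ is a
cosine polynomial of degree at most $r<2k$. The remaining diagonal entries, at
most $2r+1$ in number, are bounded by $C^r$. So \eqref{eq:trace} is a Riemann
sum up to $O(1/n)$, and
\begin{equation}\label{eq:moments}
\lim_{n\to\infty}\int s^r\,d\mu_n(s)
=\frac1\pi\int_0^1\!\!\int_0^\pi g(u,x(\ph))^r\,d\ph\,du.
\end{equation}
Let $\mu_Q$ be the distribution of $g(u,x(\ph))$ for $(u,\ph)$ uniform on
$[0,1]\times[0,\pi]$. Like the $\mu_n$, it is concentrated on $[e_3,e_1]$,
because $g(u,x)$ lies between $x$ and $c$. By \eqref{eq:moments} and the
Weierstrass theorem, $\mu_n\to\mu_Q$ weakly. In particular, both choices of $c$
give the same measure $\mu_Q$.

\smallskip
\noindent{\em The density.}
Pass from $(u,\ph)$ to the variables $x=x(\ph)$ and $s=g(u,x)$. Then $x$ ranges
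over $J$, $s$ ranges between $x$ and $c$, and $u=\sqrt{(s-x)/(c-x)}$. Therefore
$$\frac{d\ph\,du}{\pi}
=\frac{dx}{\pi\sqrt{(x-a)(b-x)}}\cdot\frac{ds}{2\sqrt{(c-x)(s-x)}}
=\frac{dx\,ds}{2\pi\sqrt{Q(x)(s-x)}}.$$
Thus $\mu_Q$ is absolutely continuous, and its density at $s$ is the integral of
the last expression over the admissible $x$. If $s$ lies between $e_2$ and $c$,
then every $x\in J$ is admissible. Taking $c=e_3$ and $c=e_1$ gives the two lines
of \eqref{eq:rho}.

The density is positive, so the support of $\mu_Q$ is $[e_3,e_1]$. The
distribution function of $\mu_Q$ is continuous, so those of the $\mu_n$ converge
to it at every point and, being monotone, uniformly. This is the asserted
uniformity over intervals. The expressions (i)--(iv) are supplied by
Lemma~\ref{lm:forms} below.
\end{proof}

\begin{lemma}\label{lm:forms}
Each of the expressions {\rm(i)--(iv)} equals the right-hand side of
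\eqref{eq:rho}.
\end{lemma}

\begin{proof}
For $\kappa,\lambda>0$ the substitution $w=\lambda\tan\psi$ and \eqref{eq:F}
give
$$I(\kappa,\lambda):=\frac1\pi\int_0^\infty
\frac{dw}{\sqrt{(w^2+\kappa^2)(w^2+\lambda^2)}}
=\frac1{2\kappa}F\!\left(1-\frac{\lambda^2}{\kappa^2}\right).$$
Define $p>q>0$ by $p^2+q^2=\sigma$ and $p^2-q^2=\Delta$. Then
$\eta=2pq/\sigma$ and $1\pm\eta=(p\pm q)^2/\sigma$, so that
\begin{align*}
{\rm(i)}={\rm(ii)}&=\frac1{2(p-q)}F\!\left(-\frac{4pq}{(p-q)^2}\right)
=I(p-q,p+q),\\
{\rm(iii)}={\rm(iv)}&=\frac1{2p}F\!\left(\frac{q^2}{p^2}\right)
=I\bigl(p,\sqrt\Delta\bigr).
\end{align*}
The two lines agree by Gauss's identity
$I(\kappa,\lambda)=I\bigl(\frac{\kappa+\lambda}2,\sqrt{\kappa\lambda}\bigr)$,
see \cite[Chap.~1]{BB}. (Its standard proof is to write the integral on the
right as half an integral over $\mathbb R$ and put
$w=\frac12(v-\kappa\lambda/v)$, $v>0$.)

It remains to identify $I(p,\sqrt\Delta)$ with \eqref{eq:rho}. The reflection
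$(e_1,e_2,e_3,s)\mapsto(-e_3,-e_2,-e_1,-s)$ preserves $\sigma$ and $\Delta$ and
exchanges the two lines of \eqref{eq:rho}. We may thus assume that $s>e_2$, in
which case $p^2=(e_1-e_2)(s-e_3)$. Substitute
$$w^2=(e_1-e_2)(s-e_2)\frac{x-e_3}{e_2-x},\qquad
\frac{dw}{w}=\frac{(e_2-e_3)\,dx}{2(x-e_3)(e_2-x)},\qquad e_3<x<e_2.$$
Then
$$w^2+p^2=(e_1-e_2)(e_2-e_3)\frac{s-x}{e_2-x},\qquad
w^2+\Delta=(s-e_2)(e_2-e_3)\frac{e_1-x}{e_2-x},$$
and hence
$$\frac{dw}{\sqrt{(w^2+p^2)(w^2+\Delta)}}=\frac{dx}{2\sqrt{Q(x)(s-x)}}.$$
Integration gives the second line of \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sphere}]
The point
$$y=\left(u,\ \sqrt{1-u^2}\cos\tfrac\ph2,\ \sqrt{1-u^2}\sin\tfrac\ph2\right),
\qquad (u,\ph)\in[0,1]\times[0,\pi],$$
sweeps out an octant of the unit sphere with area element $\frac12du\,d\ph$, and
$g(u,x(\ph))=cy_1^2+by_2^2+ay_3^2$. The claim follows because the uniform
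measure on the sphere is invariant under sign changes and permutations of the
coordinates.
\end{proof}

\section{Remarks and Problems}

\subsection*{1.}
The Heun equation $8Q\rho_Q''+8Q'\rho_Q'+Q''\rho_Q=0$ of \cite[Theorem 2]{BS}
also follows directly from \eqref{eq:rho}. Put $f=(Q(x)(s-x))^{-1/2}$. Expanding
the cubic $Q(x)$ in powers of $x-s$ one finds
$$\left\{8Q(s)\frac{\partial^2}{\partial s^2}
+8Q'(s)\frac{\partial}{\partial s}+Q''(s)\right\}f
=\frac{6Q(x)-2(x-s)Q'(x)}{(x-s)^2}\,f
=-4\frac{\partial}{\partial x}\frac{Q(x)f}{x-s}.$$
For $s$ strictly between $e_2$ and $c$ the right-hand side integrates to zero
over $J$, since $Q(x)f$ vanishes at both endpoints.

\subsection*{2.}
Our computation of $\lim\tr A_n^r/(n+1)$ uses neither the reality of the $e_i$
nor the positivity of the $\al_i$. For distinct complex $e_i$ and arbitrary
complex $\al_i$ this limit is therefore still the mean of
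$(e_1y_1^2+e_2y_2^2+e_3y_3^2)^r$ over the unit sphere; other expressions for it
follow from \cite{Sh,ShT}. When the $e_i$ are not collinear, however, these
moments do not determine a measure. The distribution of the quadratic form then
fills the triangle with vertices $e_i$, whereas the limit of $\mu_n$ lies on
three arcs \cite{MFR,STT}.

\begin{problem}
Find a comparably elementary proof that $\mu_n$ converges when $e_1,e_2,e_3$ are
not collinear.
\end{problem}

\end{document}
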